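\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Non-$\tau$-rigid bricks from the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mousavand and Paquette proved that an algebra with infinitely many $\tau$-rigid bricks has infinitely many bricks that are not $\tau$-rigid. We give a short, self-contained proof using linear algebra, the pigeonhole principle and the parallelogram law. It also shows that these bricks can be chosen to have the same dimension.
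\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. Modules are finite dimensional and are counted up to isomorphism. A module $X$ is a \emph{brick} if $\End X=k$. It is \emph{$\tau$-rigid} if $\Hom(X,\tau X)=0$, where $\tau$ is the Auslander--Reiten translate.

\begin{theorem}
If $A$ has infinitely many $\tau$-rigid bricks, then $A$ has infinitely many bricks that are not $\tau$-rigid. Moreover, they can be chosen to have the same dimension.
\end{theorem}

The following is an immediate consequence.

\begin{corollary}
The algebra $A$ has finitely many bricks if and only if all but finitely many of its bricks are $\tau$-rigid.
\end{corollary}

\subsection*{Previous work}
The first sentence of the Theorem, and the Corollary, are due to Mousavand and Paquette \cite[Theorem 1.2 and Corollary 1.3]{MPa}. They had earlier treated $E$-tame algebras in \cite{MPgeo}. Their proof has four stages.
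\begin{enumerate}
\item[(a)] Pass to a minimal brick-infinite quotient. Over it, almost all indecomposable $\tau$-rigid modules are faithful and have projective dimension one \cite{MPmin}.
\item[(b)] Apply the $\tau$-convergence theorem \cite[Theorem 6.8]{MPgeo} to obtain an integral $g$-vector outside the $\tau$-tilting fan.
\item[(c)] Apply a theorem of Asai \cite[Theorem 5.4]{As}, which rests on geometric invariant theory, to obtain an infinite semibrick.
\item[(d)] Treat strictly wild algebras separately, and otherwise extract from the semibrick a $\tau$-rigid module with too many summands.
\end{enumerate}
In September 2026 the same authors proved that an integral $g$-vector outside the fan forces infinitely many bricks of one dimension \cite[Theorem A]{MPb}. That proof uses $\tau$-regular components of module varieties and a fibre dimension count. The result can replace (c) and (d). The simplest previous route known to me therefore consists of (a), (b) and \cite[Theorem A]{MPb}.

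\subsection*{What is new}
The main simplification is that (a) and (b) disappear. We work over $A$ itself and choose two $\tau$-rigid bricks by the pigeonhole principle. If each dimension contained only finitely many bricks, the half-sum and half-difference of their $g$-vectors would give nonzero modules $W_+$ and $W_-$ with
\[
\dim\End W_+ +\dim\End W_-=1,
\]
which is absurd. The part of \cite[Theorem A]{MPb} needed to produce $W_\pm$ is Lemma~\ref{lem:exist}, which we prove directly by perturbing a matrix.

No result of the papers above is assumed. The proof uses no module varieties, stability conditions, fans, limits or representation types. From Auslander--Reiten theory it uses only the definition of $\tau$.

For minimal brick-infinite algebras, the second sentence of the Theorem follows from \cite{MPgeo,MPb}. To my knowledge it is new for arbitrary algebras.

\subsection*{Sources of the ideas}
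Rigid presentations come from Derksen and Fei \cite{DF}. Lemma~\ref{lem:max} is the easy, rigid case of Fei's formula for tropical $F$-polynomials \cite{Fei}. Lemma~\ref{lem:finite} is well known and is usually deduced from Voigt's lemma. In Lemma~\ref{lem:exist}, the induction is the familiar proof that a torsion class is generated by its bricks. The brick case corresponds to \cite[Lemma 2.2]{MPb}, with the incidence variety used there replaced by a standard argument about matrices of maximal rank. The idea of using a quadratic form on $g$-vectors for this problem is from \cite{MPgeo}. Our last step is in the spirit of Drozd's theorem that a weakly positive unit form has finitely many positive roots (see \cite[Chapter 1]{Ri}).

\section{Rigid presentations}

Write $\hom=\dim_k\Hom$. Let $P(1),\dots,P(n)$ be the projective covers and $I(1),\dots,I(n)$ the injective envelopes of the simple modules. The dimension vector $[M]\in\Z^n$ of a module $M$ has entries
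\[
[M]_i=\hom(P(i),M)=\hom(M,I(i)).
\]

A \emph{presentation} is any map $f\colon P_1\to P_0$ between projective modules. Its \emph{weight}, or $g$-vector, is the vector $g\in\Z^n$ whose $i$th entry is the multiplicity of $P(i)$ in $P_0$ minus its multiplicity in $P_1$. Put $X=\coker f$. For each module $M$, the linear map
\[
f_M\colon\Hom(P_0,M)\longrightarrow\Hom(P_1,M),\qquad \varphi\longmapsto\varphi f,
\]
has kernel $\Hom(X,M)$. Let $\mathcal T_f$ be the class of modules $M$ for which $f_M$ is surjective. Since $\hom(P_0,M)-\hom(P_1,M)=g\cdot[M]$, we have
\begin{equation}\label{eq:basic}
g\cdot[M]\le\hom(X,M),\quad\text{with equality if and only if }M\in\mathcal T_f.
\end{equation}
By the snake lemma, $\mathcal T_f$ is closed under quotients and extensions, and in particular under finite direct sums.

Call $f$ \emph{rigid} if $X\in\mathcal T_f$. The minimal projective presentation of a $\tau$-rigid module $X$ is rigid (cf.\ \cite[Proposition 2.4]{AIR}). Indeed, $\tau X$ is by definition the kernel of $\nu f$, where $\nu$ is the Nakayama functor. Since $\Hom(X,\nu P)$ is naturally dual to $\Hom(P,X)$ for projective $P$, the space $\Hom(X,\tau X)$ is dual to $\coker f_X$.

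\begin{lemma}\label{lem:max}
Let $X$ be the cokernel of a rigid presentation $f$ of weight $g$. Then $\dim\End X=g\cdot[X]$, and for every module $M$,
\[
\hom(X,M)=\max\{\,g\cdot[L] : L\text{ is a submodule of }M\,\}.
\]
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:basic} with $M=X$. For $L\subseteq M$ we have
\[
g\cdot[L]\le\hom(X,L)\le\hom(X,M).
\]
Let $L$ be the sum of the images of all maps $X\to M$. Then the second inequality is an equality. So is the first, because $L$ is a quotient of a finite direct sum of copies of $X$ and hence lies in $\mathcal T_f$.
\end{proof}

\begin{lemma}\label{lem:finite}
There are only finitely many $\tau$-rigid bricks of any given dimension.
\end{lemma}

\begin{proof}
The terms of their minimal presentations have bounded dimension, so only finitely many weights occur. Let $X$ and $Y$ be $\tau$-rigid bricks with the same dimension and the same weight. By Lemma~\ref{lem:max}, $\hom(X,M)=\hom(Y,M)$ for all $M$. Taking $M=Y$ gives a nonzero map $\varphi\colon X\to Y$. Taking $M=\im\varphi$ gives a nonzero map $Y\to\im\varphi\subseteq Y$, which is invertible because $Y$ is a brick. So $\varphi$ is surjective, and hence an isomorphism.
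\end{proof}

\begin{lemma}\label{lem:exist}
If $A$ has only finitely many bricks in each dimension, then every $g\in\Z^n$ is the weight of a rigid presentation.
\end{lemma}

\begin{proof}
Choose projective modules $P_1,P_0$ giving the weight $g$. For a fixed module $B$, the maps $f$ for which $\rank f_B$ is largest form a nonempty Zariski open subset of the vector space $\Hom(P_1,P_0)$. So we can choose one $f$ that maximizes $\rank f_B$ for each of the finitely many bricks $B$ with $\dim B\le\dim P_0$. We show by induction on dimension that every quotient $N$ of $X=\coker f$ lies in $\mathcal T_f$. The case $N=X$ is the lemma, and the case $N=0$ is trivial.

If $N\ne0$ is not a brick, it has a nonzero non-invertible endomorphism $\alpha$. Both $\im\alpha$ and $\coker\alpha$ are quotients of $X$ of smaller dimension than $N$. They lie in $\mathcal T_f$, and hence so does their extension $N$.

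Now let $N$ be a brick, and let $\pi\colon P_0\to X\to N$ be the projection, so that $\pi f=0$. Suppose that some $h\colon P_1\to N$ is not in $\im f_N$. As $P_1$ is projective, $h=\pi e$ for some $e\colon P_1\to P_0$. Let $\varphi_1f,\dots,\varphi_rf$ be a basis of $\im f_N$. The $r+1$ maps
\[
\varphi_1(f+te),\ \dots,\ \varphi_r(f+te),\ h
\]
are linearly independent for $t=0$, hence for all but finitely many $t\in k$. Take such a $t\neq0$. Then $h=t^{-1}\pi(f+te)$, so all these maps lie in the image of $(f+te)_N$. Thus $\rank(f+te)_N>r=\rank f_N$, contrary to the choice of $f$.
\end{proof}

\section{Proof of the Theorem}

By Lemma~\ref{lem:finite}, it suffices to show that some dimension contains infinitely many bricks. Suppose that none does. Then Lemma~\ref{lem:exist} applies, and there is an infinite sequence of $\tau$-rigid bricks of strictly increasing dimension.

Let $\Lambda_i$ be the finite set of dimension vectors of submodules of $I(i)$. Lemma~\ref{lem:max} with $M=I(i)$ shows that the cokernel $W$ of any rigid presentation of weight $w$ satisfies
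\begin{equation}\label{eq:dim}
[W]_i=\max_{\ell\in\Lambda_i}\,w\cdot\ell .
\end{equation}
In particular, if $X$ is a $\tau$-rigid brick whose minimal presentation has weight $g$, then the numbers $[X]_i-g\cdot\ell$, for $1\le i\le n$ and $\ell\in\Lambda_i$, are nonnegative integers.

Every infinite sequence of nonnegative integers has an infinite nondecreasing subsequence, and there are only finitely many pairs $(i,\ell)$. So we may pass to a subsequence of our bricks along which each of these numbers is nondecreasing and the weight is constant modulo $2$. Let $X$ and $X'$ be its first two terms, with weights $g,g'$ and dimension vectors $x,x'$. Then $x\ne x'$, $g\equiv g'\pmod 2$, and
\begin{equation}\label{eq:gap}
0\ \le\ x_i-g\cdot\ell\ \le\ x'_i-g'\cdot\ell
\qquad\text{for all $i$ and all $\ell\in\Lambda_i$.}
\end{equation}

For either sign, \eqref{eq:gap} gives $(g'\pm g)\cdot\ell\le x'_i\pm x_i$. By \eqref{eq:dim}, some $\ell\in\Lambda_i$ makes the last term of \eqref{eq:gap} zero. The middle term is then zero as well, so equality holds for this $\ell$. Therefore
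\begin{equation}\label{eq:linear}
\max_{\ell\in\Lambda_i}\,(g'\pm g)\cdot\ell=x'_i\pm x_i .
\end{equation}

The two vectors $\frac12(g'\pm g)$ are integral, so by Lemma~\ref{lem:exist} they are the weights of rigid presentations. Let $W_\pm$ be the cokernels. By \eqref{eq:dim} and \eqref{eq:linear},
\[
[W_\pm]=\tfrac12(x'\pm x)\neq0 .
\]
Since $X$ and $X'$ are bricks, Lemma~\ref{lem:max} gives $g\cdot x=g'\cdot x'=1$. Applying the same lemma to $W_\pm$, we obtain
\begin{align*}
2\le\dim\End W_++\dim\End W_-
&=\tfrac14(g'+g)\cdot(x'+x)+\tfrac14(g'-g)\cdot(x'-x)\\
&=\tfrac12\,(g\cdot x+g'\cdot x')=1 .
\end{align*}
This contradiction proves the Theorem. \qed

\begin{example}
For the Kronecker algebra, with $[P(1)]=(1,2)$ and $[P(2)]=(0,1)$, the indecomposable preprojective modules are $\tau$-rigid bricks. They have dimension vectors $(a,a+1)$ and weights $(a,1-a)$, for $a\ge0$. For the indices $a$ and $a+2$, the half-difference of the weights is $(1,-1)$ and that of the dimension vectors is $(1,1)$. Their dot product is $0$, so $W_-$ cannot exist. The nonzero presentations $P(2)\to P(1)$ of this weight yield the usual one-parameter family of bricks.
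\end{example}

\end{document}
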